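\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\roman*),font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Con}{\mathbf{C}_{\leq 1}}
\newcommand{\Isom}{\mathbf{C}_{1}}
\newcommand{\pair}[2]{\begin{bsmallmatrix}#1\\#2\end{bsmallmatrix}}
\newcommand{\Pair}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title[Hilbert \(*\)-categories via Kolmogorov decompositions]
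{Hilbert \texorpdfstring{\(*\)}{*}-categories via Kolmogorov decompositions\\[2ex]
\footnotesize A short proof that the three definitions agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M40, 46M15, 46M40, 47A20}
\keywords{Hilbert space, category, directed colimit, Kolmogorov decomposition}

\begin{abstract}
This article gives a short proof of a theorem of Di Meglio and Heunen: a pre-Hilbert \(*\)-category has codirected \(\ell^2\)-limits of contractions if and only if its contractions have directed colimits, if and only if its isometries do. Directed colimits of isometries are used only to show that a matrix of morphisms is a Gram matrix whenever its finite submatrices are. The \(\ell^2\)-limit of a chain is cut out of the object generated by one such matrix, and its whole universal property is obtained by adding one row and one column to that matrix.
\end{abstract}

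\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Pre-Hilbert \(*\)-categories}~\cite{DM} capture the algebra of Hilbert spaces with axioms about adjoints, finite direct sums and kernels. There are several ways to add completeness to these axioms. The characterisations of the category of Hilbert spaces and bounded linear maps ask for directed colimits of isometries~\cite{HK,LT}, while that of Hilbert spaces and contractions asks for directed colimits of contractions~\cite{HKS}.

\textit{Hilbert \(*\)-categories}, introduced by Di Meglio and Heunen~\cite{DH}, are defined by a third axiom: every codirected diagram of contractions has an \textit{\(\ell^2\)-limit} (Definition~\ref{d:limit}). This axiom produces suprema and infinite sums directly, whereas the one about isometries is the easiest to check. The main theorem of their article~\cite[Theorem~5.1]{DH} is that the choice makes no difference.

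\begin{theorem*}[Di Meglio and Heunen]
For each pre-Hilbert \(*\)-category \(\C\), these three conditions are equivalent:
\begin{enumerate}
    \item \(\C\) is a Hilbert \(*\)-category;
    \item the wide subcategory \(\Con\) of contractions has directed colimits;
    \item the wide subcategory \(\Isom\) of isometries has directed colimits.
\end{enumerate}
\end{theorem*}

It is not hard to pass from (i) to (ii) to (iii). The contribution of the present article is a direct passage from (iii) back to (i).

\subsection{Limits from Gram matrices}

Consider a chain \((f_{j \leq k} \colon X_k \to X_j)_{j,k \in J}\) of contractions. One would like to build its limit in the usual way, by imposing the cone equations inside a product of the objects \(X_j\). The orthogonal direct sum is too small for this purpose: in Hilbert spaces, the norms of a compatible sequence of vectors increase, so no non-zero compatible sequence is square summable.

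The remedy is to let the diagram prescribe the angles between the summands. We look for an object \(V\) generated by isometries \(v_j \colon X_j \to V\) such that
\[
    v_j^* v_k = f_{j \leq k}
\]
for all \(j \leq k\). In other words, we prescribe the Gram matrix \(a = (v_j^* v_k)_{j,k \in J}\). The morphisms \(v_j^*\) then take the place of the product projections. Given a cone \((g_j)_{j \in J}\) with \(g_j^* g_j \leq b\), the bordered matrix
\[
    \begin{bmatrix} a & (g_j) \\ (g_j^*) & b \end{bmatrix}
\]
is again a Gram matrix. Projecting its extra generator onto \(V\) gives the mediating morphism \(g\), together with the exact bound \(g^*g \leq b\) that an \(\ell^2\)-limit requires. Under~(iii), being a Gram matrix can be tested on finite submatrices, where it is a one-line computation. A standard induction then extends the result from chains to all directed sets.

\subsection{Comparison with earlier work}

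The proof in~\cite[Section~5]{DH}, which is the only earlier one that we know of, has four stages. It obtains colimits in \(\Con\) of diagrams of isometries from the existence of codilators~\cite[Theorem~8.9]{DM}. It obtains colimits of diagrams of coisometries from a duality on slice categories. It combines the two cases by dilating a smooth chain, by transfinite recursion, to a triangular array of isometries and coisometries. Finally, it upgrades limits in \(\Con\) to \(\ell^2\)-limits by showing that direct sums preserve them and rescaling by invertible morphisms.

All four stages are replaced here by Sections~\ref{s:kolmogorov}, \ref{s:chains} and~\ref{s:directed}. Two ideas are retained from~\cite{DH}: dilating contractions, and reducing to chains. The reduction rests on Iwamura's lemma~\cite{Iwa,Mar}, which enters~\cite{DH} through~\cite[Corollary~1.7]{AR}. The proofs of the two easy implications also follow~\cite{DH}. The only result about pre-Hilbert \(*\)-categories that we quote without proof is that they are additive.

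The tools that we add are classical in operator theory. Realising a positive definite matrix of operators as a Gram matrix is known as \textit{Kolmogorov decomposition}; see~\cite{Mur} for Hilbert C*-modules and~\cite{KSS} for a recent algebraic version. Those constructions produce modules of functions, whereas we need an object of the given category. For the powers of a single contraction, the matrix \(a\) is the one in Sz.-Nagy's proof of his dilation theorem by positive definite functions, and our limit is analogous to the residual part of the dilation~\cite[Chapters~I and~II]{SzN}. Dilations were also used to produce suprema in AW*-algebras by Christensen and Pedersen~\cite{CP}, and transfinitely by Sait\^o and Wright~\cite{SW} and Arulseelan~\cite{Aru}.

\section{Recap of pre-Hilbert \texorpdfstring{\(*\)}{*}-categories}
\label{s:recap}

This section fixes terminology and proves the few elementary facts that we need. No novelty is claimed for them.

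\subsection{Elementary concepts}

A \textit{\(*\)-category} is a category with an involutive contravariant endofunctor \(f \mapsto f^*\) that fixes objects. An \textit{isometry} is a morphism \(f\) with \(f^*f = 1\). An \textit{orthonormal product} is a finite biproduct whose injections \(i_j\) and projections \(p_j\) satisfy \(i_j = p_j^*\). Morphisms between orthonormal products are written as matrices, on which the involution acts by conjugate transposition.

A \(*\)-category is \textit{pre-Hilbert} if it has a zero object, every two objects have an orthonormal product, every morphism has an isometric kernel, and every diagonal \(X \to X \oplus X\) is a kernel. In the presence of the first three axioms, the fourth holds exactly when the category is additive~\cite[Proposition~3.4]{DM}. The involution preserves addition because it preserves biproducts.

From now on, \(\C\) is a pre-Hilbert \(*\)-category. If \(e\) is epic then \(e^*\) is monic, so
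\begin{equation}
    \label{e:cancel}
    e^* a e = e^* b e \quad\implies\quad a = b.
\end{equation}
The following factorisation is standard (see~\cite[Lemma~6]{Heu} and~\cite[Section~4.2]{DM}).

\begin{lemma}
\label{l:factor}
Every morphism \(f\) is a composite \(me\) with \(m\) isometric and \(e\) epic. In this case, \(e^*e = f^*f\).
\end{lemma}

\begin{proof}
Let \(k\) be an isometric kernel of \(f^*\), and let \(m\) be an isometric kernel of \(k^*\). As \(k^*f = 0\), we have \(f = me\) for some \(e\). Suppose that \(te = 0\). Then \(f^*mt^* = e^*t^* = 0\), so \(mt^* = ks\) for some \(s\), and thus \(t^* = m^*ks = 0\). By additivity, \(e\) is epic.
\end{proof}

The next lemma is the equality case of Douglas' lemma~\cite{Dou}, a version of which is proved for pre-Hilbert \(*\)-categories in~\cite{DM}.

\begin{lemma}
\label{l:douglas}
If \(e\) is epic and \(e^*e = f^*f\), then there is a unique isometry \(u\) such that \(ue = f\).
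\end{lemma}

\begin{proof}
Write \(\pair{e}{f} = \pair{m}{n}d\) with \(\pair{m}{n}\) isometric and \(d\) epic. Then \(m^*m + n^*n = 1\), and \(m^*m = n^*n\) by~\eqref{e:cancel}. Hence \(2m^*m = 1\), and \(u = 2nm^*\) satisfies
\[
    ue = 2nm^*md = nd = f.
\]
It is isometric by~\eqref{e:cancel}, since \(e^*u^*ue = e^*e\), and it is unique because \(e\) is epic.
\end{proof}

\subsection{Order and contractions}

An endomorphism \(a\) is \textit{Hermitian} if \(a^* = a\). For Hermitian endomorphisms \(a\) and \(b\) of an object \(A\), write \(a \leq b\) if \(b - a = d^*d\) for some morphism \(d\) out of \(A\). This is a partial order, because
\[
    c^*c + d^*d = \Pair{c}{d}^* \Pair{c}{d},
\]
and because \(d^*d = 0\) implies \(d = 0\) (factor \(d = me\) and cancel \(e\) from \(e^*e = 0\)). It is preserved by translations and by the maps \(a \mapsto r^*ar\).

A \textit{contraction} is a morphism \(f\) with \(f^*f \leq 1\). It satisfies \((fg)^*(fg) \leq g^*g\) for all composable \(g\), so contractions are closed under composition. They are closed under the involution because
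\[
    1 - ff^* = (1 - ff^*)^*(1 - ff^*) + f(1 - f^*f)f^*.
\]

\subsection{Codirected \texorpdfstring{\(\ell^2\)}{l2}-limits}

Let \(J\) be a \textit{directed set}, that is, a preordered set whose finite subsets all have upper bounds; in particular, \(J\) is non-empty. A \textit{codirected diagram} \((f_{j \leq k} \colon X_k \to X_j)_{j,k \in J}\) is a contravariant functor on \(J\). We call it a \textit{chain} if \(J\) is totally ordered. A \textit{cone} on it is a family \((g_j \colon Y \to X_j)_{j \in J}\) with \(f_{j \leq k}g_k = g_j\) whenever \(j \leq k\). The cone is \textit{bounded by} a Hermitian endomorphism \(b\) of \(Y\) if \(g_j^*g_j \leq b\) for all \(j \in J\). Cones that have a bound are called \textit{\(\ell^2\)-cones}.

\begin{definition}[{\cite[Section~3.2]{DH}}]
\label{d:limit}
An \(\ell^2\)-cone \((f_j \colon X \to X_j)_{j \in J}\) on a codirected diagram of contractions is an \textit{\(\ell^2\)-limit} if every \(\ell^2\)-cone \((g_j)_{j \in J}\) on the diagram equals \((f_jg)_{j \in J}\) for a unique morphism \(g\), and this morphism satisfies
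\[
    g^*g = \sup_{j \in J} g_j^* g_j.
\]
If all such diagrams have \(\ell^2\)-limits, then \(\C\) is a \textit{Hilbert \(*\)-category}.
\end{definition}

It is convenient to remove the supremum from this definition.

\begin{lemma}
\label{l:criterion}
A cone \((f_j)_{j \in J}\) on a codirected diagram of contractions is an \(\ell^2\)-limit if and only if
\begin{enumerate}[label=(L\arabic*)]
    \item each \(f_j\) is a contraction,
    \item the morphisms \(f_j\) are jointly monic in \(\C\), and
    \item for all \(b\), every cone bounded by \(b\) equals \((f_jg)_{j \in J}\) for some \(g\) with \(g^*g \leq b\).
\end{enumerate}
\end{lemma}

\begin{proof}
An \(\ell^2\)-limit factors through itself by the identity, so \(1 = \sup_j f_j^*f_j\), which gives~(L1). Uniqueness for the zero cones gives~(L2), and~(L3) is immediate.

Conversely, the cone is an \(\ell^2\)-cone by~(L1). Given an \(\ell^2\)-cone \((g_j)_{j \in J}\), the morphism \(g\) in~(L3) is unique by~(L2), and so does not depend on \(b\). Thus \(g^*g\) lies below every upper bound of \((g_j^*g_j)_{j \in J}\). By~(L1), it is itself an upper bound.
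\end{proof}

\section{Kolmogorov decompositions}
\label{s:kolmogorov}

This section contains the only directed colimit that is formed in the proof that (iii) implies (i).

\begin{definition}
Let \((X_j)_{j \in J}\) be a family of objects indexed by a set \(J\). A \textit{Kolmogorov decomposition}, or simply \textit{decomposition}, of a matrix \(a = (a_{jk} \colon X_k \to X_j)_{j,k \in J}\) is a family \((v_j \colon X_j \to V)_{j \in J}\) such that
\[
    v_j^* v_k = a_{jk}
\]
for all \(j,k \in J\). It is \textit{universal} if, for each decomposition \((w_j \colon X_j \to W)_{j \in J}\) of \(a\), there is a unique isometry \(u \colon V \to W\) such that \(uv_j = w_j\) for all \(j \in J\).
\end{definition}

For example, a codilator of \(f\) in the sense of~\cite{DM} is a universal decomposition of \(\begin{bsmallmatrix} 1 & f^* \\ f & 1 \end{bsmallmatrix}\). By a \textit{finite submatrix} of \(a\), we mean the restriction \(a_F = (a_{jk})_{j,k \in F}\) to a finite subset \(F\) of \(J\).

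\begin{proposition}
\label{p:kolmogorov}
Suppose that \(\Isom\) has directed colimits. If every finite submatrix of \(a\) has a decomposition, then \(a\) has a universal decomposition, and its components are jointly epic in \(\C\).
\end{proposition}

\begin{proof}
For each finite \(F \subseteq J\), regard \(a_F\) as an endomorphism of \(X_F = \bigoplus_{j \in F} X_j\). A decomposition of \(a_F\), written as a row, is a morphism \(e_F \colon X_F \to V_F\) with \(e_F^*e_F = a_F\). By Lemma~\ref{l:factor}, we may choose \(e_F\) to be epic. For finite \(F \subseteq G\), with inclusion \(i_{F \subseteq G} \colon X_F \to X_G\), Lemma~\ref{l:douglas} gives a unique isometry \(u_{F \subseteq G} \colon V_F \to V_G\) such that
\[
    u_{F \subseteq G}\, e_F = e_G\, i_{F \subseteq G}.
\]
By uniqueness, these isometries form a directed diagram. Let \((c_F \colon V_F \to V)_F\) be its colimit in \(\Isom\). The morphism
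\[
    v_j = c_F e_F i_j \colon X_j \to V
\]
is the same for all finite \(F\) containing \(j\). Taking \(F = \{j,k\}\) shows that \(v_j^*v_k = a_{jk}\).

Let \((w_j \colon X_j \to W)_{j \in J}\) be any decomposition of \(a\). By Lemma~\ref{l:douglas}, there are unique isometries \(u_F \colon V_F \to W\) with \(u_Fe_Fi_j = w_j\) for all \(j \in F\), and by uniqueness they form a cocone. As each \(e_F\) is epic, a morphism \(u\) satisfies \(uv_j = w_j\) for all \(j\) exactly when \(uc_F = u_F\) for all \(F\). There is precisely one such isometry, so \((v_j)_{j \in J}\) is universal.

Finally, suppose that \(tv_j = 0\) for all \(j\), and let \(m\) be an isometric kernel of \(t\). Then \(v_j = mw_j\) for a family \((w_j)_{j \in J}\), which is again a decomposition of \(a\). The resulting isometry \(u\) satisfies \(muv_j = v_j\) for all \(j\), so \(mu = 1\) by universality. Hence \(t = tmu = 0\).
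\end{proof}

\begin{corollary}
\label{c:kernels}
Suppose that \(\Isom\) has directed colimits. Every set-indexed family \((r_j \colon V \to Z_j)_{j \in J}\) has an isometric joint kernel, that is, an isometry \(m\) into \(V\) such that a morphism \(h\) factors through \(m\) exactly when \(r_jh = 0\) for all \(j \in J\).
\end{corollary}

\begin{proof}
The family \((r_j^*)_{j \in J}\) is a decomposition of \((r_jr_k^*)_{j,k \in J}\). By Proposition~\ref{p:kolmogorov}, \(r_j^* = uz_j\) for an isometry \(u\) and a jointly epic family \((z_j)_{j \in J}\). The morphisms \(r_jh = z_j^*u^*h\) all vanish exactly when \(u^*h = 0\). Take \(m\) to be an isometric kernel of~\(u^*\).
\end{proof}

\section{Equivalence of the three definitions}
\label{s:equivalence}

We now prove the theorem from the introduction.

\begin{theorem}
\label{t:main}
For each pre-Hilbert \(*\)-category \(\C\), these three conditions are equivalent:
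\begin{enumerate}
    \item every codirected diagram of contractions has an \(\ell^2\)-limit in \(\C\);
    \item every directed diagram in \(\Con\) has a colimit in \(\Con\);
    \item every directed diagram in \(\Isom\) has a colimit in \(\Isom\).
\end{enumerate}
\end{theorem}

Assuming~(iii), we construct \(\ell^2\)-limits of chains in Section~\ref{s:chains}, and of all codirected diagrams in Section~\ref{s:directed}. Section~\ref{s:easy} closes the cycle.

\subsection{\texorpdfstring{\(\ell^2\)}{l2}-limits of chains}
\label{s:chains}

The \textit{matrix} \(a\) of a chain \((f_{j \leq k} \colon X_k \to X_j)_{j,k \in J}\) of contractions is given, for \(j \leq k\), by
\[
    a_{jk} = f_{j \leq k}
    \qquad\text{and}\qquad
    a_{kj} = f_{j \leq k}^*.
\]
A cone \((g_j \colon Y \to X_j)_{j \in J}\) and a bound \(b\) for it determine a \textit{bordered matrix}. This extends \(a\) by one new index \(\infty\), with \(X_\infty = Y\) and
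\[
    a_{j\infty} = g_j, \qquad a_{\infty j} = g_j^*, \qquad a_{\infty\infty} = b.
\]

\begin{lemma}
\label{l:finite}
The matrix of a finite chain of contractions has a decomposition, and so does each of its bordered matrices.
\end{lemma}

\begin{proof}
We use induction on the size of \(J\). Let \(n\) be its greatest element. If \(J = \{n\}\), then the identity is a decomposition of \(a\). Otherwise, \(a\) is the bordered matrix of the chain on \(J \setminus \{n\}\) for the cone \((f_{j \leq n})_{j < n}\) and the bound \(1\). In either case, \(a\) has a decomposition \((v_j)_{j \in J}\).

Given a cone \((g_j)_{j \in J}\) bounded by \(b\), write \(b - g_n^*g_n = d^*d\), and let
\[
    w_j = \Pair{v_j}{0}
    \qquad\text{and}\qquad
    w_\infty = \Pair{v_ng_n}{d}.
\]
Then \(w_j^*w_k = a_{jk}\) and \(w_j^*w_\infty = f_{j \leq n}g_n = g_j\) for all \(j,k \in J\), and \(w_\infty^*w_\infty = b\).
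\end{proof}

\begin{proposition}
\label{p:chains}
If \(\Isom\) has directed colimits, then every chain of contractions has an \(\ell^2\)-limit.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:finite} and Proposition~\ref{p:kolmogorov}, the matrix \(a\) of the chain has a jointly epic universal decomposition \((v_j \colon X_j \to V)_{j \in J}\). Each \(v_j\) is isometric because \(a_{jj} = 1\). By Corollary~\ref{c:kernels}, the morphisms
\[
    v_j^* - f_{j \leq k}v_k^* \qquad (j \leq k)
\]
have an isometric joint kernel \(m \colon X \to V\). Thus a morphism \(h\) factors through \(m\) exactly when \((v_j^*h)_{j \in J}\) is a cone. In particular, the morphisms
\[
    f_j = v_j^*m
\]
form a cone. They are contractions and are jointly monic, so only~(L3) remains.

Let \((g_j)_{j \in J}\) be a cone bounded by \(b\). Again by Lemma~\ref{l:finite} and Proposition~\ref{p:kolmogorov}, its bordered matrix has a decomposition \((w_j)_{j \in J \cup \{\infty\}}\). Omitting \(w_\infty\) leaves a decomposition of \(a\), so there is an isometry \(u\) with \(uv_j = w_j\) for all \(j \in J\). Now
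\[
    v_j^* u^* w_\infty = w_j^* w_\infty = g_j.
\]
As these morphisms form a cone, \(u^*w_\infty = mg\) for some \(g\). Then \(f_jg = g_j\) for all \(j \in J\), and
\[
    g^*g = w_\infty^* uu^* w_\infty \leq w_\infty^* w_\infty = b. \qedhere
\]
\end{proof}

\subsection{From chains to directed sets}
\label{s:directed}

The following lemma is due to Iwamura~\cite{Iwa} (see also~\cite[Theorem~1]{Mar}). We recall its proof, which uses the axiom of choice.

\begin{lemma}
\label{l:iwamura}
A directed set \(J\) of infinite cardinality \(\lambda\) is the union of an increasing family \((J_\alpha)_{\alpha < \lambda}\) of directed subsets, each of cardinality less than \(\lambda\).
\end{lemma}

\begin{proof}
Enumerate \(J\) as \((j_\alpha)_{\alpha < \lambda}\). If \(\lambda = \aleph_0\), let \(J_0 = \{j_0\}\), and form \(J_{n+1}\) from the finite set \(J_n \cup \{j_{n+1}\}\) by adjoining one of its upper bounds. Otherwise, choose an upper bound for each pair of elements of \(J\), and let \(J_\alpha\) be the closure of \(\{j_\beta \mid \beta \leq \alpha\}\) under this binary operation. Its cardinality is at most \(\max(|\alpha|, \aleph_0) < \lambda\).
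\end{proof}

The usual argument with iterated limits~\cite[Corollary~1.7]{AR} now applies to \(\ell^2\)-limits, because~(L3) passes a bound on unchanged.

\begin{proposition}
\label{p:directed}
If every chain of contractions has an \(\ell^2\)-limit, then so does every codirected diagram \((f_{j \leq k} \colon X_k \to X_j)_{j,k \in J}\) of contractions.
\end{proposition}

\begin{proof}
We use induction on the cardinality of \(J\). If \(J\) is finite, then it has a greatest element \(n\), and \((f_{j \leq n})_{j \in J}\) is an \(\ell^2\)-limit.

Otherwise, take \((J_\alpha)_{\alpha < \lambda}\) as in Lemma~\ref{l:iwamura}, and let \((f^\alpha_j \colon L_\alpha \to X_j)_{j \in J_\alpha}\) be an \(\ell^2\)-limit of the restriction of the diagram to \(J_\alpha\). For \(\alpha \leq \beta\), the cone \((f^\beta_j)_{j \in J_\alpha}\) is bounded by~\(1\), so there is a unique contraction \(h_{\alpha \leq \beta} \colon L_\beta \to L_\alpha\) with \(f^\alpha_j h_{\alpha \leq \beta} = f^\beta_j\) for all \(j \in J_\alpha\). By uniqueness, these contractions form a chain. Let \((h_\alpha \colon X \to L_\alpha)_{\alpha < \lambda}\) be its \(\ell^2\)-limit.

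The morphism \(f_j = f^\alpha_j h_\alpha\) is the same for all \(\alpha\) with \(j \in J_\alpha\). These morphisms form a cone because any two indices lie in a common \(J_\alpha\), and they inherit~(L1) and~(L2) from their factors. For~(L3), let \((g_j)_{j \in J}\) be a cone bounded by \(b\). For each \(\alpha\), there is a morphism \(g^\alpha\) with \((g^\alpha)^*g^\alpha \leq b\) and \(f^\alpha_j g^\alpha = g_j\) for all \(j \in J_\alpha\). By~(L2) for \(L_\alpha\), we have \(h_{\alpha \leq \beta}g^\beta = g^\alpha\). Hence there is a morphism \(g\) with \(g^*g \leq b\) and \(h_\alpha g = g^\alpha\) for all \(\alpha\), and it satisfies \(f_jg = g_j\) for all \(j \in J\).
\end{proof}

\subsection{Directed colimits of contractions and isometries}
\label{s:easy}

For the two remaining implications, we follow~\cite[Section~3.2]{DH}. The argument for the second goes back to~\cite[Lemma~20]{HKS}.

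\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{p:chains} and~\ref{p:directed} show that (iii) implies (i).

Assume~(i). By Lemma~\ref{l:criterion} with \(b = 1\), every \(\ell^2\)-limit is a limit in \(\Con\). The involution of \(\Con\) turns codirected limits into directed colimits, so~(ii) holds.

Assume~(ii). Let \((u_{j \leq k} \colon X_j \to X_k)_{j,k \in J}\) be a directed diagram of isometries, with colimit \((c_j \colon X_j \to X)_{j \in J}\) in \(\Con\). For \(i,j \in J\), the contraction
\[
    a_{ij} = u_{i \leq k}^* u_{j \leq k}
\]
does not depend on the upper bound \(k\) of \(i\) and \(j\), because passing to \(l \geq k\) only inserts the factor \(u_{k \leq l}^* u_{k \leq l} = 1\). For fixed \(i\), the family \((a_{ij})_{j \in J}\) is a cocone, so it induces a contraction \(r\) with \(rc_i = a_{ii} = 1\). Then
\[
    1 = c_i^*r^*rc_i \leq c_i^*c_i \leq 1,
\]
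so \(c_i\) is isometric. Every cocone \((g_j)_{j \in J}\) of isometries, including \((c_j)_{j \in J}\), satisfies \(g_i^*g_j = u_{i \leq k}^* g_k^*g_k u_{j \leq k} = a_{ij}\). The unique contraction \(g\) that it induces therefore satisfies
\[
    c_i^* g^*g c_j = a_{ij} = c_i^* c_j
\]
for all \(i,j \in J\). In \(\Con\), the morphisms \(c_j\) are jointly epic and the morphisms \(c_i^*\) are jointly monic, so \(g^*g = 1\). Hence \((c_j)_{j \in J}\) is a colimit in \(\Isom\), and~(iii) holds.
\end{proof}

\section{Monotone and orthogonal completeness}

The proof of the main theorem is now complete. Di Meglio and Heunen use \(\ell^2\)-limits to derive two analytic completeness properties~\cite[Sections~3.2 and~4.2]{DH}. We end with condensed forms of their arguments, so that the whole route from directed colimits of isometries to these properties can be read in one place.

\begin{proposition}
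If \(\C\) is a Hilbert \(*\)-category, then every increasing net \((a_j)_{j \in J}\) of Hermitian endomorphisms that is bounded above has a supremum.
\end{proposition}

\begin{proof}
After passing to a tail and translating, we may assume that \(a_j \geq 1\), say \(a_j = 1 + d_j^*d_j\). Factor \(\pair{1}{d_j} = m_jx_j\) as in Lemma~\ref{l:factor}. Then \(x_j^*x_j = a_j\), and \(x_j\) is invertible because it is epic and split monic. As \(a_j \leq a_k\) for \(j \leq k\), the morphisms \(x_jx_k^{-1}\) form a codirected diagram of contractions. The family \((x_j)_{j \in J}\) is an \(\ell^2\)-cone on it, so \(\sup_j x_j^*x_j\) exists by Definition~\ref{d:limit}.
\end{proof}

A family \((g_j \colon A \to Y_j)_{j \in J}\) is an \textit{\(\ell^2\)-span} if the sums \(\sum_{j \in F} g_j^*g_j\) over finite \(F \subseteq J\) are bounded above. An \(\ell^2\)-span \((p_j \colon P \to Y_j)_{j \in J}\) is an \textit{\(\ell^2\)-product} if every \(\ell^2\)-span \((g_j)_{j \in J}\) on the same objects equals \((p_jg)_{j \in J}\) for a unique \(g\), and \(g^*g\) is the supremum of those sums. Hilbert \(*\)-categories have all \(\ell^2\)-products: take the \(\ell^2\)-limit of the projections between the finite orthonormal products \(\bigoplus_{j \in F} Y_j\).

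\begin{proposition}
Suppose that \(\C\) has all \(\ell^2\)-products, and let \((x_j \colon A \to X)_{j \in J}\) be an \(\ell^2\)-span with \(x_j^*x_k = 0\) for \(j \neq k\). Then it has an order sum, that is, a morphism \(s \colon A \to X\) such that \(s^*x_j = x_j^*x_j\) for all \(j \in J\) and
\[
    s^*s = \sup_F \sum_{j \in F} x_j^*x_j.
\]
\end{proposition}

\begin{proof}
Factor \(x_j = m_jy_j\) through an object \(Y_j\) as in Lemma~\ref{l:factor}, and let \((p_j)_{j \in J}\) be an \(\ell^2\)-product of \((Y_j)_{j \in J}\). Each \(p_j\) is a contraction, as in Lemma~\ref{l:criterion}. Cancelling \(y_j^*\) and \(y_k\) gives \(m_j^*m_k = 0\) for \(j \neq k\). The finite sums \(\sum_{j \in F} m_jm_j^*\) are therefore Hermitian idempotents, and so are at most \(1\). Hence there are a contraction \(r\) and a morphism \(y\) with
\[
    p_jr = m_j^*, \qquad p_jy = y_j, \qquad y^*y = \sup_F \sum_{j \in F} x_j^*x_j.
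\]
The contraction \(q = rm_j\) satisfies \(p_jq = 1\), so
\[
    (q - p_j^*)^*(q - p_j^*) = q^*q + p_jp_j^* - 2 \leq 0,
\]
and thus \(rm_j = p_j^*\). Let \(s = r^*y\). Then \(s^*x_j = y^*p_j^*y_j = x_j^*x_j\) and \(s^*s \leq y^*y\). Also \(y^*y \leq s^*s\), because
\[
    s^*s - \sum_{j \in F} x_j^*x_j
    = \Big(s - \sum_{j \in F} x_j\Big)^* \Big(s - \sum_{j \in F} x_j\Big) \geq 0
\]
for all finite \(F \subseteq J\).
\end{proof}

\begin{thebibliography}{99}
\raggedright

\bibitem{AR}
J. Ad\'amek and J. Rosick\'y.
\textit{Locally Presentable and Accessible Categories}.
Cambridge University Press, 1994.

\bibitem{Aru}
J. Arulseelan.
Revisiting the transfinite Christensen--Pedersen argument.
2026. arXiv:2609.20718.

\bibitem{CP}
E. Christensen and G. K. Pedersen.
Properly infinite AW*-algebras are monotone sequentially complete.
\textit{Bulletin of the London Mathematical Society} 16 (1984), 407--410.

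\bibitem{DM}
M. Di Meglio.
Pre-Hilbert \(*\)-categories: The Hilbert-space analogue of abelian categories.
arXiv:2312.02883.

\bibitem{DH}
M. Di Meglio and C. Heunen.
Hilbert \(*\)-categories: Where limits in analysis and category theory meet.
2025. arXiv:2505.17432.

\bibitem{Dou}
R. G. Douglas.
On majorization, factorization, and range inclusion of operators on Hilbert space.
\textit{Proceedings of the American Mathematical Society} 17 (1966), 413--415.

\bibitem{Heu}
C. Heunen.
An embedding theorem for Hilbert categories.
\textit{Theory and Applications of Categories} 22 (2009), 321--344. Numbering as in arXiv:0811.1448.

\bibitem{HK}
C. Heunen and A. Kornell.
Axioms for the category of Hilbert spaces.
\textit{Proceedings of the National Academy of Sciences} 119 (2022), e2117024119.

\bibitem{HKS}
C. Heunen, A. Kornell and N. van der Schaaf.
Axioms for the category of Hilbert spaces and linear contractions.
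\textit{Bulletin of the London Mathematical Society} 56 (2024), 1532--1549.

\bibitem{Iwa}
T. Iwamura.
A lemma on directed sets (Japanese).
\textit{Zenkoku Shijo Sugaku Danwakai} 262 (1944), 107--111.

\bibitem{KSS}
K. Kojin, H. Saigo and M. Seto.
Positive definite kernels, dagger categories and category algebras.
2026. arXiv:2612.01270.

\bibitem{LT}
S. Lack and S. Tobin.
A characterisation for the category of Hilbert spaces.
\textit{Applied Categorical Structures} 33 (2025), article 13.

\bibitem{Mar}
G. Markowsky.
Chain-complete posets and directed sets with applications.
\textit{Algebra Universalis} 6 (1976), 53--68.

\bibitem{Mur}
G. J. Murphy.
Positive definite kernels and Hilbert C*-modules.
\textit{Proceedings of the Edinburgh Mathematical Society} 40 (1997), 367--374.

\bibitem{SW}
K. Sait\^o and J. D. M. Wright.
All AW*-factors are normal.
\textit{Journal of the London Mathematical Society} 44 (1991), 143--154.

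\bibitem{SzN}
B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy.
\textit{Harmonic Analysis of Operators on Hilbert Space}. 2nd ed.
Springer, 2010.

\end{thebibliography}

\end{document}
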